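\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Exam}{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Mod}{\mathrm{Mod}\,}
\newcommand{\E}{\mathrm{Ext}^1_{\mathcal{C}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}_{\,\mathcal{C}}}
\newcommand{\oHom}{\overline{\mathrm{Hom}}_{\,\mathcal{C}}}

\begin{document}

\title[Ending terms of almost split sequences]{Ending terms of almost split sequences\\ in tri-exact categories}
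\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Niu characterized the pairs of strongly indecomposable objects of a tri-exact category which are the end terms of an almost split sequence. For tri-exact categories with powers and copowers, we remove the hypothesis on the starting term and, if powers are exact, we show that the monomorphism in their criterion can be replaced by an isomorphism. The proof needs a condition on the ending term, which is automatic inside a compactly generated category. We then determine the ending terms in every definable tri-exact category. In particular, every almost split triangle in a compactly generated category ends with a compact object. For well generated categories, this assertion is true if $V=L$ and false if there is a strongly compact cardinal.
\end{abstract}

\maketitle

\section*{Introduction}

Auslander proved that a finitely presented non-projective module with a local endomorphism ring is the ending term of an almost split sequence; see \cite{Aus}. His question whether there are other ending terms was answered in the negative by \v{S}aroch; see \cite{Sar}. In a compactly generated triangulated category, a compact object with a local endomorphism ring is the ending term of an almost split triangle; see \cite{Kra2} and also \cite{Bel}. Towards the converse, the best result known to us is that ending terms have the weaker property of being $0$-compact; see \cite{OPS}. Liu and Niu brought the two settings together by means of tri-exact categories, the extension-closed subcategories of triangulated categories. Their main existence theorem \cite[(3.7), (3.8)]{LN} starts from two strongly indecomposable objects $X$ and $Z$. In its simplest form, it says that they are the end terms of an almost split sequence if and only if there is a non-zero monomorphism
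$$\Phi:\E(-,X)\to \Hom_\Sigma(\uHom(Z,-),I),$$
where $I$ is the injective envelope of the simple right module over $\Sigma=\underline{\End}(Z)$. Related work treats Ext-finite extriangulated categories, see \cite{INP,HP}, and translates of finitely presented objects of Grothendieck categories, see \cite{MT}. We strengthen the theorem of Liu and Niu for categories with powers and copowers, and turn it into a criterion on $Z$ alone. The sections are as follows.

In Section 1, we introduce our two hypotheses. A tri-exact category is \emph{ample} if it has powers and is closed under copowers and direct summands. A strongly indecomposable object $Z$ is \emph{tight} if each section $Z\to Z^{(\Lambda)}$ has an invertible component. Tightness is automatic in compactly generated categories and in derived categories of Grothendieck categories.

In Section 2, we consider a tight object $Z$ of an ample category. We show that an almost split sequence ending with $Z$ starts with a pure-injective object; see (\ref{pi}). The argument is short and uses no set theory. We also show that a right almost split morphism to $Z$ which lies in a tri-exact sequence has a minimal version; see (\ref{minimal}). Here we adapt the counting of branches of a tree in \cite{Sar}.

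In Section 3, we prove the main theorem; see (\ref{main}). It says that $Z$ is the ending term of an almost split sequence as soon as a non-zero monomorphism $\Phi$ exists for an \emph{arbitrary} object $X$. If powers are exact, this is also equivalent to the existence of an \emph{isomorphism} $\Phi$. Thus the Auslander-Reiten formula is necessary as well as sufficient, with no finiteness or reflexivity assumption. Examples show that neither of our two hypotheses can be omitted. For arbitrary tri-exact categories, we obtain only a finite version of one of the formulae; see (\ref{interpolation}).

In Section 4, we determine the ending terms in all tri-exact subcategories of a compactly generated category which are closed under products, coproducts and summands; see (\ref{intrinsic}). In the definable case, they are the strongly indecomposable objects $Z$ such that $\E(Z,-)$ is non-zero and contains no non-zero phantom. We obtain the converse of Krause's theorem; see (\ref{compact}). We also show that the ending terms in the bounded or unbounded derived category of any ring are exactly the strongly indecomposable perfect complexes; see (\ref{derived}).

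In Section 5, we ask whether ending terms are compact in all well generated triangulated categories. This turns out to be independent of ZFC, provided that a strongly compact cardinal is consistent; see (\ref{constructible}) and (\ref{large}).

\section{Preliminaries}

\noindent This section fixes our terminology, which follows \cite{LN}, and records some elementary facts. Morphisms between two objects always form a set.

\medskip

\noindent{\sc 1) Tri-exact categories.} Throughout, $\cC$ is a \emph{tri-exact category}, that is, a full subcategory of a triangulated category $\cT$ which contains $0$ and is closed under extensions. Put $\E(L,M)=\Hom_\cT(L,M[1])$, and write $g\xi v$ for $g[1]\circ\xi\circ v$. An extension $\xi\in\E(L,M)$ is the third morphism of an exact triangle, whose first two morphisms form the \emph{tri-exact sequence} $M\xrightarrow{f}N\xrightarrow{p}L$ \emph{defined} by $\xi$. The long exact sequences of this triangle give the following rules.
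\begin{enumerate}
\item[(E1)] A morphism $v$ to $L$ factors through $p$ if and only if $\xi v=0$. A morphism $g$ from $M$ factors through $f$ if and only if $g\xi=0$.
\item[(E2)] An extension $\zeta\in\E(L,M')$ has the form $g\xi$ if and only if $\zeta p=0$.
\item[(E3)] An extension $\zeta\in\E(L',M)$ has the form $\xi v$ if and only if $f\zeta=0$.
\end{enumerate}

We denote by $\uHom$ the quotient of $\Hom_\cC$ by the morphisms $v$ with $\E(v,-)=0$, and by $\oHom$ its quotient by the morphisms $g$ with $\E(-,g)=0$. An object $Z$ is \emph{Ext-projective} if $\E(Z,-)=0$, and \emph{strongly indecomposable} if $\End(Z)$ is local. A morphism to $Z$ is \emph{right almost split} if the morphisms factoring through it are exactly the non-retractions. In this case, the non-retractions in $\End(Z)$ form a proper right ideal, so $Z$ is strongly indecomposable. Left almost split morphisms are defined dually.

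Let $X\xrightarrow{f}Y\xrightarrow{p}Z$ be defined by $\delta$. We call $\delta$ \emph{right almost-zero} if $p$ is right almost split. By (E1), this means that $\delta\ne0$ and $\delta u=0$ for every non-retraction $u$ in $\cC$. If in addition $f$ is left almost split, then $\delta$ is \emph{almost-zero} and the sequence is \emph{almost split}. A right almost-zero extension is almost-zero if and only if $X$ is strongly indecomposable; see \cite[(3.4)]{LN}.

\begin{Lemma}\label{lift}
Let $\delta\in\E(Z,X)$ be right almost-zero.
\begin{enumerate}[$(1)$]
\item Let $\xi\in\E(L,M)$ and $u:L\to Z$. If there is no $s:Z\to L$ with $\xi s=0$ and $us=1$, then $\delta u=g\xi$ for some $g:M\to X$.
\item If $0\ne\xi\in\E(Z,M)$, then $\delta=g\xi$ for some $g:M\to X$.
\item If $\delta$ is almost-zero and $0\ne\zeta\in\E(L,X)$, then $\delta=\zeta v$ for some $v:Z\to L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
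Let $M\to N\xrightarrow{p}L$ be defined by $\xi$. Under the hypothesis of (1), $up$ is not a retraction. So $\delta up=0$, and (E2) applies. Statement (2) is the case $u=1$, and (3) is dual to (2).
\end{proof}

\begin{Lemma}\label{kill}
Let $Z\in\cC$ be strongly indecomposable and not Ext-projective. For each non-retraction $u:N\to Z$ in $\cC$, there are $M\in\cC$ and $0\ne\xi\in\E(Z,M)$ with $\xi u=0$.
\end{Lemma}

\begin{proof}
Take $0\ne\zeta\in\E(Z,M_0)$, and let $M_0\xrightarrow{f}M\to N$ be defined by $\zeta u$. Then $\xi=f\zeta$ satisfies $\xi u=0$. If $\xi=0$, then $\zeta=\zeta uv$ for some $v$ by (E3). This is impossible, since $1-uv$ is invertible.
\end{proof}

\noindent{\sc 2) Powers and copowers.} Given a set $\Lambda$, we write $M^{(\Lambda)}$ for the coproduct and $M^\Lambda$ for the product of $\Lambda$ copies of $M$. The canonical injections and projections of a product or a coproduct are $\iota_\lambda$ and $\pi_\lambda$. The \emph{components} of a morphism or an extension $w$ with values in it are the $\pi_\lambda w$. For $J\subseteq\Lambda$, the morphisms $\sigma_J:M^{(\Lambda)}\to M$ and $\Delta_J:M\to M^\Lambda$ are the identity at the indices in $J$ and zero elsewhere. Put $\sigma=\sigma_\Lambda$ and $\Delta=\Delta_\Lambda$.

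\begin{Defn}
We call $\cC$ \emph{ample} if $\cT$ has coproducts, $\cC$ is closed under copowers and direct summands in $\cT$, and all powers exist in the category $\cC$. We say that \emph{powers are exact} if the maps $\E(L,M^\Lambda)\to\E(L,M)^\Lambda$ are all surjective.
\end{Defn}

Powers are exact whenever they agree with those of $\cT$. We do not require this, so that every Grothendieck category $\fA$ is ample as a subcategory of $D(\fA)$. Idempotents split in an ample category, since they split in $\cT$; see \cite[(1.6.8)]{Nee}.

\begin{Lemma}\label{components}
Let $\cC$ be ample.
\begin{enumerate}[$(1)$]
\item An extension in $\E(L,M^\Lambda)$ whose components vanish is zero.
\item Let $w$ be a morphism or an extension with values in $M^{(\omega)}$ whose components are all equal to $a$. Then there is another one, $w'$, whose components vanish and such that $\sigma w'=a$.
\end{enumerate}
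\end{Lemma}

\begin{proof}
If the extension in (1) defines $M^\Lambda\xrightarrow{f}N\to L$, then each $\pi_\lambda$ factors through $f$, and hence so does the identity. For (2), define an endomorphism $h$ of $M^{(\omega)}$ by $h\iota_n=\iota_{n+1}$, and put $w'=\iota_0a-(1-h)w$.
\end{proof}

\begin{Defn}
Let $\cT$ have coproducts. An object $Z$ is \emph{tight} if it is strongly indecomposable and every section $Z\to Z^{(\Lambda)}$ has an invertible component.
\end{Defn}

\begin{Lemma}\label{tight}
Let $\cT$ have coproducts, and let $Z$ be strongly indecomposable.
\begin{enumerate}[$(1)$]
\item If $\cT$ is compactly generated or is the derived category of a Grothendieck category, then $Z$ is tight.
\item If $Z$ is tight, then a morphism $Z\to Z^{(\Lambda)}$ has only finitely many invertible components.
\item If $Z$ is tight and $u_\lambda:N_\lambda\to Z$ are non-retractions, then the induced morphism $\coprod N_\lambda\to Z$ is not a retraction.
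\end{enumerate}
\end{Lemma}

\begin{proof}
(1) There is a coproduct preserving functor $H$ from $\cT$ to a Grothendieck category with $HZ\ne0$, namely $\Hom(C,-)$ for a compact $C$, or a cohomology functor. Suppose that $s:Z\to Z^{(\Lambda)}$ has no invertible component and that $rs=1$. For finite $F\subseteq\Lambda$, put $e_F=1-\sum_{\lambda\in F}\iota_\lambda\pi_\lambda$. As $\End(Z)$ is local, $re_Fs$ is invertible, so $H(e_Fs)$ is a monomorphism. But $H(Z^{(\Lambda)})$ is the directed union of the kernels of the $H(e_F)$. Hence $HZ$ is the directed union of the kernels of the $H(e_Fs)$, a contradiction.

(2) Otherwise, we obtain a morphism $Z\to Z^{(\omega)}$ all of whose components equal $1$. The formula in the proof of Lemma \ref{components}(2) gives a section with zero components.

(3) If $s$ is a right inverse, then $(\coprod u_\lambda)s$ is a section $Z\to Z^{(\Lambda)}$. Its components $u_\lambda\pi_\lambda s$ are not invertible, a contradiction.
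\end{proof}

\noindent{\sc 3) Purity.} Following the criterion of Jensen and Lenzing \cite[(7.1)]{JL}, we call an object $X$ \emph{pure-injective} if $\sigma:X^{(\Lambda)}\to X$ factors through the canonical morphism $X^{(\Lambda)}\to X^\Lambda$ for every set $\Lambda$.

Let $\cT$ be compactly generated. A morphism $g$ is a \emph{phantom} if $\Hom(C,g)=0$ for all compact $C$, and a \emph{pure monomorphism} if these maps are all injective. An object is pure-injective if and only if every phantom to it is zero; see \cite[(1.8)]{Kra1}. A subcategory is \emph{definable} if, for some set of morphisms $a$ between compact objects, it consists of the $M$ such that all $\Hom(a,M)$ are surjective. It is then closed under products, coproducts and summands, and each of its objects has a pure monomorphism to one of its pure-injective objects; see \cite{Kra3,PW}.

\section{Right almost split morphisms}

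\noindent Here we show how a right almost-zero extension constrains its starting term. In this section, $\cC$ is ample, $Z\in\cC$ is tight, and $\delta\in\E(Z,X)$ is right almost-zero. Everything rests on the next lemma.

\begin{Lemma}\label{independent}
Let $(J_b)_{b\in B}$ be a family of subsets of a set $T$, none of which is contained in the union of finitely many others. For each $S\subseteq B$, there is $g:X^T\to X$ such that $g\Delta_{J_b}\delta$ equals $\delta$ for $b\in S$, and $0$ for $b\notin S$.
\end{Lemma}

\begin{proof}
Define $\xi\in\E(Z^{(B)},X^T)$ by $\xi\iota_b=\Delta_{J_b}\delta$. We need $g$ with $g\xi=\delta\sigma_S$. By Lemma \ref{lift}(1), it is enough to exclude a morphism $s:Z\to Z^{(B)}$ with $\xi s=0$ and $\sigma_Ss=1$.

For such an $s$, the set $F$ of those $b$ for which $s_b=\pi_bs$ is invertible is non-empty and finite, by tightness and Lemma \ref{tight}(2). The morphism $s'=s-\sum_{b\in F}\iota_bs_b$ has no invertible component, so it is not a section. For any $A\subseteq B$, therefore, $\sigma_As'$ is not invertible, and
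$$\delta\sigma_As=\sum_{b\in A\cap F}\delta s_b.$$
Choose $b\in F$ and an element $t\in J_b$ which lies in no $J_c$ with $c\in F\setminus\{b\}$. For $A=\{c\in B\mid t\in J_c\}$, we have $\pi_t\xi=\delta\sigma_A$. Thus $0=\pi_t\xi s=\delta s_b$, which is absurd.
\end{proof}

\begin{Theo}\label{pi}
Suppose that $\delta$ is almost-zero. Then $X$ is pure-injective in $\cC$. Moreover, if a coproduct $M=\coprod_{\lambda\in\Lambda}M_\lambda$ in $\cT$ lies in $\cC$, then the canonical map $\bigoplus\E(Z,M_\lambda)\to\E(Z,M)$ is bijective.
\end{Theo}

\begin{proof}
Lemma \ref{independent}, applied to the singletons of $\Lambda$, gives $g:X^\Lambda\to X$ with $g\iota_\lambda\delta=\delta$ for all $\lambda$. Since $\End(X)$ is local, each $g\iota_\lambda$ is invertible. Then $\bar\sigma=g\circ\prod(g\iota_\lambda)^{-1}$ extends $\sigma$. So $X$ is pure-injective.

Let $\xi\in\E(Z,M)$ have zero components. If $\xi\ne0$, then $\delta=g'\xi$ for some $g':M\to X$. We have $g'=\bar\sigma h$, where $h:M\to X^\Lambda$ has components $g'\iota_\lambda\pi_\lambda$. But $h\xi=0$ by Lemma \ref{components}(1), a contradiction. Hence an extension in $\E(Z,M)$ is determined by its components.

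It remains to see that almost all components of an extension vanish. If not, Lemma \ref{lift}(2) produces an extension in $\E(Z,X^{(\omega)})$ with all components equal to $\delta$. By Lemma \ref{components}(2), $\delta=\sigma w'$ for an extension $w'$ with zero components. As we have just shown, $w'=0$, a contradiction.
\end{proof}

We now return to an arbitrary $X$. The cardinal count in the next proof is the one used by \v{S}aroch, who attributes it to Hunter; see \cite[Section 4]{Sar}.

\begin{Lemma}\label{limit}
For every limit ordinal $\gamma>0$, there is $\ell:X^\gamma\to X$ which vanishes on the summand $X^\alpha$ for each $\alpha<\gamma$ and satisfies $\ell\Delta\delta=\delta$.
\end{Lemma}

\begin{proof}
By projecting onto the factors indexed by a cofinal subset, we may assume that $\gamma$ is a regular cardinal. Choose a strong limit cardinal $\lambda$ of cofinality $\gamma$ which exceeds $\gamma$ and all $|\Hom(X^\alpha,X)|$ with $\alpha<\gamma$. Let $T$ be the set of functions $\alpha\to\lambda$ with $\alpha<\gamma$, and let $B$ be the set of functions $\gamma\to\lambda$. Then $|T|=\lambda$ and $|B|=2^\lambda$; see \cite[Chapter 5]{Jec}.

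Finitely many distinct elements of $B$ have distinct restrictions to some $\alpha<\gamma$. So Lemma \ref{independent} applies to the sets $J_b=\{b|_\alpha\mid\alpha<\gamma\}$ and gives a morphism $g_S$ for each $S\subseteq B$. For $t\in T\cup B$ with domain $\alpha$, let $j_t:X^\alpha\to X^T$ be the extension by zero along $\beta\mapsto t|_\beta$. There are at most $\lambda^\lambda=2^\lambda$ families $(g_Sj_t)_{t\in T}$, whereas $B$ has $2^{2^\lambda}$ subsets. Hence two distinct subsets $S,S'$ yield the same family, and we may assume that there is $b\in S\setminus S'$.

Put $\ell=(g_S-g_{S'})j_b$. The restriction of $j_b$ to $X^\alpha$ is $j_{b|_\alpha}$, so $\ell$ vanishes there. Finally, $j_b\Delta=\Delta_{J_b}$ gives $\ell\Delta\delta=\delta$.
\end{proof}

Fix such an $\ell$ for each $\gamma$. Given morphisms $c_\beta:N\to X$ for $\beta<\gamma$, put $\lim c_\beta=\ell\circ(c_\beta)_\beta$. This depends only on the $c_\beta$ with $\beta$ large, so only these need to be specified. It is additive, and $\lim(c_\beta v)=(\lim c_\beta)v$. If $N=X$ and $c_\beta\delta=\delta$ for all large $\beta$, then $(\lim c_\beta)\delta=\delta$ by Lemma \ref{components}(1). These limits take the place of the direct limits in Enochs' construction of covers; see \cite{Eno}.

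\begin{Theo}\label{minimal}
There is a section $i:X_0\to X$ in $\cC$ such that $\delta=i\delta_0$ for an almost-zero extension $\delta_0\in\E(Z,X_0)$.
\end{Theo}

\begin{proof}
Put $\Gamma=\End(X)$, and consider the monoid $G=\{e\in\Gamma\mid e\delta=\delta\}$. We first claim that there is a minimal left ideal among the $\Gamma e$ with $e\in G$. If not, we construct $e_\alpha\in G$ for all ordinals $\alpha$ so that the $\Gamma e_\alpha$ decrease, strictly at each successor step. At a limit $\gamma$, take $e_\gamma=\lim e_\beta$. Indeed, given $\alpha<\gamma$, we may write $e_\beta=a_\beta e_\alpha$ for $\alpha\le\beta<\gamma$, and then $e_\gamma=(\lim a_\beta)e_\alpha$. Such a chain cannot exist in the set $\Gamma$. So fix $e\in G$ with $\Gamma e$ minimal.

Next, define $e_{\beta\alpha}\in G$ for all ordinals $\alpha<\beta$ by recursion on $\beta$:
$$e_{\beta+1,\beta}=e,\qquad e_{\beta+1,\alpha}=e\,e_{\beta\alpha},\qquad e_{\gamma\alpha}=\lim_{\beta<\gamma}e_{\beta\alpha}\quad(\gamma\text{ a limit}).$$
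By induction on $\gamma$, we have $e_{\gamma\beta}e_{\beta\alpha}=e_{\gamma\alpha}$ whenever $\alpha<\beta<\gamma$. In particular, every $e_{\beta\alpha}$ lies in $\Gamma e$. The Erd\H{o}s-Rado theorem implies that a colouring of the pairs in $(2^\nu)^+$ with $\nu$ colours, where $\nu$ is infinite, has a monochromatic triple; see \cite[Chapter 9]{Jec}. So there are $\alpha<\beta<\gamma$ such that $e_{\beta\alpha}$, $e_{\gamma\beta}$ and $e_{\gamma\alpha}$ have a common value $c$. Then $c$ is an idempotent in $G\cap\Gamma e$, and $\Gamma c=\Gamma e$ by minimality.

Write $c=iq$ with $qi=1_{X_0}$, and put $\delta_0=q\delta$. Then $i\delta_0=\delta$, and $\delta_0$ is right almost-zero. Let $a\in\End(X_0)$ with $a\delta_0\ne0$. By Lemma \ref{lift}(2), $ba\delta_0=\delta_0$ for some $b$, so $ibaq\in G\cap\Gamma c$. By minimality, $c=d\,ibaq$ for some $d\in\Gamma$, and hence $(qdib)a=1$. Thus the elements of $\End(X_0)$ with no left inverse form the proper left ideal $\{a\mid a\delta_0=0\}$. So $\End(X_0)$ is local, and $\delta_0$ is almost-zero.
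\end{proof}

\section{Almost split sequences and Auslander-Reiten formulae}

\noindent We now derive Auslander-Reiten formulae from a single almost split sequence, and then prove the main theorem. In this section, $Z\in\cC$ is strongly indecomposable and not Ext-projective. Thus $\Sigma=\uHom(Z,Z)$ is a local ring, which acts on the right on $\E(Z,M)$ and $\uHom(Z,M)$. We denote by $I$ the injective envelope of its simple right module.

\begin{Prop}\label{interpolation}
Let $\delta\in\E(Z,X)$ be almost-zero, and let $N$ be a $\Sigma$-submodule of $\E(Z,M)$. Suppose either that $N$ is finitely generated, or that $\cC$ is ample and $Z$ is tight. Then every $\Sigma$-linear map $\varphi:N\to\E(Z,X)$ has the form $\xi\mapsto g\xi$ for some $g:M\to X$.
\end{Prop}

\begin{proof}
We first show that $N=\Ker\,\E(Z,f)$ for some $f:M\to M'$ in $\cC$. Choose generators $(\xi_b)_{b\in B}$ of $N$, finitely many in the first case. Define $\eta\in\E(Z^{(B)},M^{(B)})$ by $\eta\iota_b=\iota_b\xi_b$, and let $M\xrightarrow{f}M'\to Z^{(B)}$ be defined by $\sigma\eta$. By (E3), the kernel of $\E(Z,f)$ consists of the $\sigma\eta s$ with $s:Z\to Z^{(B)}$. So it contains $N$. Conversely, $\eta s$ has components $\xi_b\pi_bs$, and it is a finite sum $\sum\iota_b\xi_b\pi_bs$, by Theorem \ref{pi} in the second case. Hence $\sigma\eta s\in N$.

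Apply this to the submodule $\{(\xi,-\varphi(\xi))\mid\xi\in N\}$ of $\E(Z,M\oplus X)$, which does not contain $(0,\delta)$. We obtain $(f_1,f_2):M\oplus X\to M'$ such that $f_2\delta\ne0$ and $f_1\xi=f_2\varphi(\xi)$ for all $\xi\in N$. Since $\delta$ is almost-zero, $f_2$ has a left inverse $r$. Take $g=rf_1$.
\end{proof}

\begin{Theo}\label{formula}
Let $\cC$ be ample, let $Z$ be tight, and let $X\to Y\to Z$ be an almost split sequence. Put $U=\E(Z,X)$.
\begin{enumerate}[$(1)$]
\item The module $U$ has a simple essential socle, and composition induces an isomorphism $\oHom(-,X)\to\Hom_\Sigma(\E(Z,-),U)$.
\item Composition induces a monomorphism $\E(-,X)\to\Hom_\Sigma(\uHom(Z,-),U)$. If powers are exact, then it is an isomorphism and $U\cong I$.
\end{enumerate}
\end{Theo}

\begin{proof}
Let $\delta$ define the sequence. The module $\delta\Sigma$ is simple, and it is essential in $U$ by Lemma \ref{lift}(3). The same lemma shows that the map in (2) is injective. If $g:M\to X$ is non-zero in $\oHom(M,X)$, then $g\zeta\ne0$ for some extension $\zeta$, and $g(\zeta v)=\delta$ for some $v$. So the map in (1) is injective. It is surjective by Proposition \ref{interpolation}.

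Suppose that powers are exact. Given $L\in\cC$, put $\Lambda=\E(L,X)$ and choose $\xi\in\E(L,X^\Lambda)$ whose component at $\zeta\in\Lambda$ is $\zeta$. If $v:Z\to L$ is non-zero in $\uHom(Z,L)$, then $\eta v\ne0$ for some extension $\eta$, and $(g\eta)v=\delta$ for some $g$. Hence $\xi v\ne0$. So $v\mapsto\xi v$ embeds $\uHom(Z,L)$ in $\E(Z,X^\Lambda)$. By Proposition \ref{interpolation}, every linear map from a submodule of $\uHom(Z,L)$ to $U$ has the form $v\mapsto(g\xi)v$. This proves that the map in (2) is surjective. For $L=Z$, it also verifies Baer's criterion for $U$. Therefore $U\cong I$.
\end{proof}

\begin{Theo}\label{main}
Let $\cC$ be an ample tri-exact category, and let $Z\in\cC$ be tight and not Ext-projective. The following are equivalent, with no hypothesis on $X$.
\begin{enumerate}[$(1)$]
\item $Z$ is the ending term of an almost split sequence in $\cC$.
\item $Z$ is the codomain of a right almost split morphism in $\cC$.
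\item For some $X\in\cC$, the functor $\E(-,X)$ is a non-zero subfunctor of $\Hom_\Sigma(\uHom(Z,-),I)$.
\item For some $X\in\cC$, some ring homomorphism $R\to\Sigma$ and some right $R$-module $J$, there is a monomorphism $\Phi:\E(-,X)\to\Hom_R(\uHom(Z,-),J)$ such that the image of $\Phi_Z$ has a non-zero $\Sigma$-socle.
\end{enumerate}
If powers are exact, then these are also equivalent to the following statement.
\begin{enumerate}
\item[$(5)$] $\Hom_\Sigma(\uHom(Z,-),I)\cong\E(-,X)$ for some $X\in\cC$.
\end{enumerate}
The starting term in $(1)$ is pure-injective, and it is a direct summand of any $X$ as in $(3)$, $(4)$ or $(5)$.
\end{Theo}

\begin{proof}
By Theorem \ref{formula}, (1) implies (3), and also (5) if powers are exact. Clearly, (5) implies (3). For a morphism of functors $\Phi$ as in (3) or (4), naturality reads
$$\Phi(\zeta u)(v)=\Phi(\zeta)(uv).$$

Assume (3). There are $\zeta\in\E(L,X)$ and $u:Z\to L$ with $\Phi(\zeta)(u)\ne0$, and so $\Phi_Z(\zeta u)\ne0$. Thus the image of $\Phi_Z$ is a non-zero submodule of $\Hom_\Sigma(\Sigma,I)\cong I$, and (4) holds.

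Assume (4), and choose $\delta\ne0$ with $\Phi_Z(\delta)$ in the socle. Then $\Phi_Z(\delta)$ vanishes on the radical of $\Sigma$. For a non-retraction $u:L\to Z$ and any $v:Z\to L$, we get $\Phi(\delta u)(v)=\Phi(\delta)(uv)=0$. So $\delta\in\E(Z,X)$ is right almost-zero, and (2) holds.

Let $u$ be right almost split with codomain $Z$. Lemma \ref{kill} gives a non-zero extension $\xi$ with $\xi u=0$, which is then right almost-zero. Now (1) follows from Theorem \ref{minimal}.

The last assertion follows from Theorem \ref{pi} and from Theorem \ref{minimal} applied to the above $\delta$, since the starting term is unique up to isomorphism; see \cite[(3.2)]{LN}.
\end{proof}

\begin{Rem}
(1) For strongly indecomposable $X$, Statements (3) and (4) contain the conditions in \cite[(3.8)(3)]{LN} and \cite[(3.7)(3)]{LN}. The other monomorphism considered there, whose domain is $\E(Z,-)$, need not be an isomorphism. In the derived category of a field, it is the embedding of a vector space in its bidual.

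(2) Statement (5) forces $Z$ to be tight. Indeed, it shows that $\Hom_\Sigma(-,I)$ inverts the canonical map $\Sigma^{(\Lambda)}\to\uHom(Z,Z^{(\Lambda)})$, which is therefore bijective. So a section $s$ is stably equal to a finite sum $\sum\iota_\lambda\pi_\lambda s$, and one of its components is invertible.
\end{Rem}

\begin{Exam}
(1) Let $k$ be a field and $\cC=\cT=D(\Mod k)^{\rm op}$, which is ample with exact powers. Every non-zero morphism to $k$ is a retraction, so $k[-1]\to0\to k$ is almost split. A non-zero linear form on $k^\omega$ vanishing on $k^{(\omega)}$ shows that $k$ is not tight in $\cT$. Thus (1) holds and (5) fails.

(2) Let $k=\Z/2\Z$. Consider the triples $L=(V,P,\varphi)$, where $V$ is a finite dimensional $k$-space, $P$ is a free abelian group of finite rank, and $\varphi:V\to P/2P$ is linear. With the componentwise split sequences, they form an idempotent complete exact category $\cC$, which is tri-exact by \cite[Section 2]{LN}. Put $Z=(k,0,0)$ and $X=(0,\Z,0)$. An element of $\E(L,X)$ is a linear form on $V$ modulo those factoring through $\varphi$, that is, a linear form on $\Ker\,\varphi=\Hom(Z,L)$. It follows that $\uHom(Z,L)=\Hom(Z,L)$, that (5) holds, and that the non-zero element of $\E(Z,X)$ is right almost-zero. By Lemma \ref{lift}(2), the starting term of an almost split sequence ending with $Z$ would be a summand of $X$. As $\End(X)=\Z$, Statement (1) fails. So ampleness cannot be omitted either.
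\end{Exam}

\section{Compactly generated categories and derived categories}

\noindent In the categories of this section, strongly indecomposable objects are tight by Lemma \ref{tight}(1). This allows us to describe the ending terms directly.

\begin{Theo}\label{intrinsic}
Let $\cT$ be compactly generated, and let $\cC$ be closed under extensions, products, coproducts and summands in $\cT$. An object $Z\in\cC$ is the ending term of an almost split sequence in $\cC$ if and only if it is strongly indecomposable, is not Ext-projective, and satisfies the following condition.
\begin{enumerate}
\item[$(*)$] For every $M\in\cC$ and every non-zero $\xi\in\E(Z,M)$, there is a morphism $g$ from $M$ to a pure-injective object of $\cC$ with $g\xi\ne0$.
\end{enumerate}
If $\cC$ is definable, then $(*)$ holds if and only if $\E(Z,M)$ contains no non-zero phantom for any $M\in\cC$.
\end{Theo}

\begin{proof}
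Necessity follows from Theorem \ref{pi} and Lemma \ref{lift}(2). For sufficiency, let $C$ range over a set of representatives of the compact objects. For each $x:C\to Z$ which factors through a non-retraction in $\cC$, choose such a non-retraction $N_x\to Z$. The induced morphism $u:\coprod N_x\to Z$ is not a retraction by Lemma \ref{tight}(3). By Lemma \ref{kill} and $(*)$, there is a non-zero $\delta\in\E(Z,P)$ with $P\in\cC$ pure-injective and $\delta u=0$.

Let $v:L\to Z$ be any non-retraction in $\cC$. For every $y:C\to L$, the morphism $vy$ factors through $u$, so $\delta vy=0$. Thus $\delta v$ is a phantom to $P[1]$, and it vanishes. So $\delta$ is right almost-zero, and Theorem \ref{minimal} applies.

For the last assertion, note that a phantom is annihilated by every morphism to a pure-injective object, while a non-phantom is annihilated by no pure monomorphism.
\end{proof}

Compactly generated categories and derived categories of Grothendieck categories are well generated; see \cite{Nee,PS}. A well generated category has products and satisfies Brown representability: every cohomological functor sending coproducts to products is representable; see \cite[Chapter 8]{Nee}.

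\begin{Theo}\label{compact}
Let $\cT$ be compactly generated, or the derived category of a Grothendieck category. The following are equivalent for an object $Z$.
\begin{enumerate}[$(1)$]
\item $Z$ is the ending term of an almost split triangle.
\item $Z$ is the codomain of a right almost split morphism.
\item $Z$ is compact and strongly indecomposable.
\end{enumerate}
\end{Theo}

\begin{proof}
Each statement implies that $Z$ is strongly indecomposable, hence tight. Take $\cC=\cT$, so that $\uHom=\Hom_\cT$ and $Z$ is not Ext-projective. Then (1) and (2) are equivalent by Theorem \ref{main}, and they imply (3) by Theorem \ref{pi}. The remaining implication is Krause's \cite[(2.2)]{Kra2}: if $Z$ is compact, then $\Hom_\Sigma(\Hom_\cT(Z,-),I)$ is representable, which is Statement (5) of Theorem \ref{main}.
\end{proof}

Let $A$ be any ring. The compact objects of $D(\Mod A)$ are the \emph{perfect} complexes, that is, those isomorphic to bounded complexes of finitely generated projective modules. By \cite[(5.3)]{LN}, an ending term in $D^b(\Mod A)$ has a finite projective resolution, whose terms are not asserted to be finitely generated. By \cite[(5.8)]{LN}, a strongly indecomposable perfect complex is an ending term if its image under a Nakayama functor is also strongly indecomposable. The next result closes the gap.

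\begin{Theo}\label{derived}
Let $*\in\{\emptyset,+,-,b\}$. An object $Z$ is the ending term of an almost split triangle in $D^*(\Mod A)$ if and only if it is perfect and strongly indecomposable. The four categories have the same almost split triangles.
\end{Theo}

\begin{proof}
The subcategory $D^*(\Mod A)$ of $D(\Mod A)$ is closed under powers, copowers and summands. If $\delta:Z\to X[1]$ is almost-zero in it, then $\delta$ is not a phantom, by Theorem \ref{pi}. So $\delta x\ne0$ for some $x:C\to Z$ with $C$ perfect. As $C$ lies in $D^*(\Mod A)$, the morphism $x$ is a retraction, and $Z$ is perfect.

Conversely, a strongly indecomposable perfect $Z$ ends an almost split triangle in $D(\Mod A)$. By Theorem \ref{formula}(2), its starting term $X$ satisfies
$$H^{n+1}(X)\cong\Hom_\Sigma(\Hom(Z,A[-n]),I),$$
which vanishes for almost all $n$. So the triangle lies in $D^b(\Mod A)$, and it is almost split in all four categories.
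\end{proof}

For $a\in\Z\cup\{-\infty\}$ and $b\in\Z\cup\{\infty\}$ with $a\le b$, let $D^{[a,b]}$ consist of the complexes in $D(\Mod A)$ whose cohomology vanishes outside $[a,b]$. This is a definable tri-exact category. Write $\tau_{\ge a}$ and $\tau_{<a}$ for the smart truncations, with $\tau_{\ge-\infty}$ the identity.

\begin{Theo}\label{interval}
An object $Z\in D^{[a,b]}$ is the ending term of an almost split sequence in $D^{[a,b]}$ if and only if it is strongly indecomposable, is not Ext-projective, and is a summand of $\tau_{\ge a}P$ for a bounded complex $P$ of finitely generated projective modules vanishing in degrees above $b$.
\end{Theo}

\begin{proof}
Let $\delta$ be almost-zero. As before, $\delta x\ne0$ for some $x:C\to Z$, where $C$ is a bounded complex of finitely generated projective modules. Since $Z\in D^{[a,b]}$, the morphism $x$ factors through the brutal truncation $P$ of $C$ in degrees at most $b$, and then through $\tau_{\ge a}P\in D^{[a,b]}$. The resulting morphism $\tau_{\ge a}P\to Z$ must be a retraction.

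Conversely, let $M\in D^{[a,b]}$. A phantom $\tau_{\ge a}P\to M[1]$ vanishes on $P$, so it factors through $(\tau_{<a}P)[1]$. It is zero because $\Hom(\tau_{<a}P,M)=0$. The same then holds for summands of $\tau_{\ge a}P$, and Theorem \ref{intrinsic} applies.
\end{proof}

For $a=b=0$, this recovers the description of ending terms of modules due to Auslander and \v{S}aroch. \v{S}aroch's necessary condition holds in finitely accessible additive categories; see \cite[Section 4]{Sar}. Our limits give it in every Grothendieck category.

\begin{Prop}
Let $Z$ be a non-projective object of a Grothendieck category which is the codomain of a right almost split morphism. Then $Z$ is the ending term of an almost split sequence, and $\Hom(Z,-)$ preserves directed colimits.
\end{Prop}

\begin{proof}
Theorem \ref{main} gives an almost split sequence $0\to X\xrightarrow{f}Y\to Z\to0$. As $\End(X)$ is local, we may normalize $\ell$ in Lemma \ref{limit} so that $\ell\Delta=1$.

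Suppose that $Z$ is the colimit of a chain $(Z_\alpha,z_{\beta\alpha})$ indexed by a limit ordinal. We claim that some $Z_\alpha\to Z$ is a retraction. Otherwise, these morphisms lift to $v_\alpha:Z_\alpha\to Y$, and $v_\beta z_{\beta\alpha}-v_\alpha=fc_{\beta\alpha}$ for unique $c_{\beta\alpha}$. For $\alpha<\alpha'<\beta$, we have $c_{\beta\alpha'}z_{\alpha'\alpha}=c_{\beta\alpha}-c_{\alpha'\alpha}$. Hence the liftings $v_\alpha+f\lim_\beta c_{\beta\alpha}$ are compatible, and they split the sequence. This proves the claim.

Now let $M$ be the colimit of a chain $(M_\alpha)$. The claim, applied to the pull-backs $Z\times_MM_\alpha$, shows that any $Z\to M$ factors through some $M_\alpha$. Applied to kernels, it shows that a morphism $Z\to M_\alpha$ which vanishes in $M$ vanishes in some $M_\beta$. So $\Hom(Z,-)$ preserves colimits of chains, and hence all directed colimits; see \cite[(1.7)]{AR}.
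\end{proof}

\section{Almost split triangles in well generated categories}

\noindent It is natural to ask whether Theorem \ref{compact} holds in every well generated category. We show that the answer depends on the axioms of set theory.

Assume first that $V=L$. We use the following results of Jensen; see \cite{Jen} and \cite[Chapter VI]{EM}. Let $\mu$ be an infinite regular cardinal, and let $\lambda>\mu^+$ be a successor cardinal. There is a set $W\subseteq\lambda$ of ordinals of cofinality $\mu$ with two properties.
\begin{enumerate}
\item[(J1)] Every $\beta<\lambda$ of uncountable cofinality has a closed unbounded subset disjoint from $W$.
\item[(J2)] For every non-empty set $\Gamma$ with $|\Gamma|\le\lambda$, there are functions $d_\gamma:\gamma\to\Gamma$, for $\gamma\in W$, such that each function $\lambda\to\Gamma$ extends some $d_\gamma$.
\end{enumerate}
For $\gamma\in W$, fix a strictly increasing cofinal map $x_\gamma:\mu\to\gamma$. A \emph{tail} of $x_\gamma$ is the image of an interval $[i,\mu)$ with $i<\mu$. The next fact, like our use of (J2), is familiar from the construction of almost free modules; see \cite{EM}.

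\begin{Lemma}\label{tails}
For $\alpha<\beta<\lambda$, the maps $x_\gamma$ with $\gamma\in W\cap(\alpha,\beta]$ have pairwise disjoint tails lying above $\alpha$.
\end{Lemma}

\begin{proof}
We use induction on $\beta$. A successor step adds no element of $W$. For a limit $\beta$, choose by (J1) a continuous increasing cofinal sequence $(\beta_i)$ with $\beta_0=\alpha$ and $\beta_i\notin W$ for limit $i>0$. Then $W\cap(\alpha,\beta)$ is covered by the disjoint intervals $(\beta_i,\beta_{i+1}]$, to which the induction hypothesis applies. If $\beta\in W$, then $x_\beta$ has fewer than $\mu$ values below any $\gamma<\beta$. So each tail already chosen can be shortened to avoid $x_\beta$, and we add a tail of $x_\beta$ above $\alpha$.
\end{proof}

\begin{Theo}\label{constructible}
If $V=L$, then Theorem \ref{compact} holds for every well generated triangulated category.
\end{Theo}

\begin{proof}
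Take $\cC=\cT$. A compact strongly indecomposable object is clearly tight. In view of the proof of Theorem \ref{compact}, it remains to show that $Z$ is tight whenever there is a right almost-zero $\delta\in\E(Z,X)$.

Suppose not, and let $\mu$ be the least cardinal admitting a section $s:Z\to Z^{(\mu)}$ with no invertible component. It is infinite. If $rs=1$, we replace $s$ by $(\coprod r\iota_i)s$, so that $\sigma s=1$. By minimality, $\sigma_Js$ is not invertible for $|J|<\mu$. It follows that $\mu$ is regular: otherwise, summing over the blocks of a partition of $\mu$ into fewer than $\mu$ smaller sets contradicts minimality. Consequently,
$$\delta\sigma_Js=0\ \text{ if $J$ is bounded in $\mu$},\qquad \delta\sigma_Js=\delta\ \text{ if $\mu\setminus J$ is bounded in $\mu$}.\eqno(1)$$

As $\cT$ is well generated, there is a cardinal $\kappa$ such that every morphism from $Z$ to a coproduct factors through fewer than $\kappa$ summands; see \cite[(8.4.2)]{Nee}. Choose $\lambda$ and $W$ as above, with $\lambda$ larger than $\kappa$ and than the cardinality of $\Gamma=\End(X)$. For $\gamma\in W$, define $\eta_\gamma\in\E(Z^{(\mu)},X^{(\lambda)})$ by $\eta_\gamma\iota_i=\iota_{x_\gamma(i)}\delta$, and put $\xi_\gamma=\eta_\gamma s$. Define $\xi\in\E(Z^{(W)},X^{(\lambda)})$ by $\xi\iota_\gamma=\xi_\gamma$.

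A morphism $g:X^{(\lambda)}\to X$ is a function $\lambda\to\Gamma$, and $g\xi_\gamma$ depends only on $g|_\gamma$. Let $S$ be the set of $\gamma\in W$ such that $g\xi_\gamma=0$ when $g|_\gamma=d_\gamma$. Then $g\xi\ne\delta\sigma_S$ for every $g$, because the two sides differ at any $\gamma$ with $g|_\gamma=d_\gamma$. By Lemma \ref{lift}(1), there is $t:Z\to Z^{(W)}$ with $\xi t=0$ and $\sigma_St=1$. It factors through $Z^{(W\cap\beta)}$ for some $\beta<\lambda$.

By Lemma \ref{tails}, choose disjoint tails of the $x_\gamma$ with $\gamma\in W\cap\beta$, and let $K\subseteq\lambda$ be the union of those with $\gamma\in S$. We have $\sigma_K\xi_\gamma=\delta\sigma_Js$, where $J=x_\gamma^{-1}(K)$. So, by (1), the extensions $\sigma_K\xi$ and $\delta\sigma_S$ agree on $Z^{(W\cap\beta)}$. This gives the contradiction $0=\sigma_K\xi t=\delta\sigma_St=\delta$.
\end{proof}

An uncountable regular cardinal $\kappa$ is \emph{strongly compact} if every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Such a cardinal is strongly inaccessible; see \cite[Chapter 20]{Jec}.

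\begin{Theo}\label{large}
If there is a strongly compact cardinal $\kappa$, then some well generated triangulated category has an almost split triangle whose ending term is not compact.
\end{Theo}

\begin{proof}
Let $k=\Z/2\Z$. Regard every linear form $k^\alpha\to k$ with $\alpha<\kappa$ as an $\alpha$-ary operation on $k$, and let $\fB$ be the variety of algebras with these operations which satisfy all the identities of $k$. It is locally presentable; see \cite[Chapter 3]{AR}. The operations include addition, and all of them are additive. So $\fB$ is abelian, with kernels and cokernels computed on the underlying groups. The free algebra on a set $\Lambda$ with $|\Lambda|<\kappa$ is the algebra of term functions
$$F(\Lambda)=\Hom_k(k^\Lambda,k),$$
which has fewer than $\kappa$ elements. In particular, the free algebra $Z=k$ on one element is a projective generator. The derived category of a locally presentable abelian category with a projective generator is well generated; see \cite{PS}. We take $\cT=D(\fB)$.

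Call an algebra \emph{small} if it has fewer than $\kappa$ elements. A small algebra is the cokernel of a morphism $F(\Lambda')\to F(\Lambda)$ with $|\Lambda|,|\Lambda'|<\kappa$. This morphism is the transpose $\varphi^*$ of a linear map $\varphi:k^\Lambda\to k^{\Lambda'}$. Choose a linear $\psi$ with $\varphi\psi\varphi=\varphi$. Then $\psi^*$ is a morphism in $\fB$ and $\varphi^*\psi^*\varphi^*=\varphi^*$, so the cokernel of $\varphi^*$ is a summand of $F(\Lambda)$. Thus small algebras are projective.

We claim that $Z$ is injective. Let $H\subseteq G$ in $\fB$, and let $h:H\to Z$. For each small subalgebra $N$ of $G$, the quotient $N/(N\cap H)$ is projective, so $h|_{N\cap H}$ extends to some $h_N:N\to Z$. Any fewer than $\kappa$ elements of $G$ lie in a small subalgebra. Hence the set of small subalgebras carries a $\kappa$-complete ultrafilter containing $\{N\mid x\in N\}$ for every $x\in G$. Let $\bar h(x)\in k$ be the value of $h_N(x)$ for almost all $N$. On any fewer than $\kappa$ elements, $\bar h$ agrees with a single $h_N$. So $\bar h$ preserves all operations, and it extends $h$.

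Since $Z$ is injective and projective, we have, for every complex $M$,
$$\Hom_\cT(M,Z)\cong\Hom_\fB(H^0M,Z),\qquad\Hom_\cT(Z,M)\cong H^0M.$$
As $Z$ has two elements, every non-zero morphism $M\to Z$ is a retraction. So $Z[-1]\to0\to Z\xrightarrow{1}Z$ is an almost split triangle. Finally, $F(\omega)$ is projective, so $\Hom_\cT(F(\omega),M)\cong(H^0M)^\omega$. Thus $F(\omega)$ is the copower $Z^{(\omega)}$ in $\cT$. The group $\Hom_\cT(Z,Z^{(\omega)})\cong F(\omega)$ is uncountable, while $\End(Z)^{(\omega)}$ is countable. Hence $Z$ is not compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{Aus} M. Auslander, \emph{Functors and morphisms determined by objects}, in: Representation Theory of Algebras, Lecture Notes in Pure Appl. Math. 37, Dekker, 1978, 1--244.

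\bibitem{Bel} A. Beligiannis, \emph{Auslander-Reiten triangles, Ziegler spectra and Gorenstein rings}, $K$-Theory 32 (2004), 1--82.

\bibitem{EM} P. C. Eklof and A. H. Mekler, \emph{Almost Free Modules}, revised edition, North-Holland, 2002.

\bibitem{Eno} E. E. Enochs, \emph{Injective and flat covers, envelopes and resolvents}, Israel J. Math. 39 (1981), 189--209.

\bibitem{HP} J.-W. He and J. Pan, \emph{Auslander-Reiten-Serre duality revisited}, arXiv:2608.29584.

\bibitem{INP} O. Iyama, H. Nakaoka and Y. Palu, \emph{Auslander-Reiten theory in extriangulated categories}, arXiv:1805.03776.

\bibitem{Jec} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{JL} C. U. Jensen and H. Lenzing, \emph{Model Theoretic Algebra}, Gordon and Breach, 1989.

\bibitem{Jen} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

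\bibitem{Kra1} H. Krause, \emph{Smashing subcategories and the telescope conjecture: an algebraic approach}, Invent. Math. 139 (2000), 99--133.

\bibitem{Kra2} H. Krause, \emph{Auslander-Reiten theory via Brown representability}, $K$-Theory 20 (2000), 331--344.

\bibitem{Kra3} H. Krause, \emph{Coherent functors in stable homotopy theory}, Fund. Math. 173 (2002), 33--56.

\bibitem{LN} S. Liu and H. Niu, \emph{Almost split sequences in tri-exact categories}, arXiv:2006.16451.

\bibitem{MT} A. Martsinkovsky and B. Torrecillas Jover, \emph{Stabilization of adjoint functors and Auslander-Reiten theory in Grothendieck categories, with applications to comodules}, arXiv:2612.09969.

\bibitem{Nee} A. Neeman, \emph{Triangulated Categories}, Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\bibitem{OPS} S. Oppermann, C. Psaroudakis and T. Stai, \emph{Partial Serre duality and cocompact objects}, arXiv:2104.12498.

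\bibitem{PS} L. Positselski and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Derived, coderived, and contraderived categories of locally presentable abelian categories}, arXiv:2101.10797.

\bibitem{PW} M. Prest and R. Wagstaffe, \emph{Model theory in compactly generated (tensor-)triangulated categories}, Model Theory 3 (2024), no. 1.

\bibitem{Sar} J. \v{S}aroch, \emph{On the non-existence of right almost split maps}, Invent. Math. 209 (2017), 463--479.

\end{thebibliography}

\end{document}
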